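\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\Cb}{C_b^\infty}

\begin{document}
\title[Magnetic wells and integration along lines]{The effective Hamiltonian of a two-dimensional magnetic well by integration along lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Helffer and Kordyukov which describes, modulo $\cO(h^\infty)$, the spectrum of a two-dimensional magnetic Schr\"odinger operator in an interval $[hb_0,h(b_0+\gamma_0))$ by a one-dimensional $h$-pseudodifferential operator. Here $b_0>0$ is the minimum of the field. We reduce the dimension by integrating in one of the two variables, and we find the effective symbol by integrating by parts. The only tools are the spectral theorem, the harmonic oscillator and the Weyl calculus of bounded scalar symbols. The method also gives the subprincipal symbol in closed form.
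\end{abstract}
\maketitle

\section{Introduction and main results}

Let $A\in C^1(\RR^2)$ be real-valued and let $h>0$ be a small parameter. We study the magnetic Schr\"odinger operator
\[
H^h=h^2D_x^2+(hD_y+A(x,y))^2
\]
in $L^2(\RR^2)$. Its magnetic field is $b=\partial_xA$. With $b_0=\min|b|$, the hypotheses are the following:
\begin{itemize}
\item $b_0>0$, and $\liminf_{|x|+|y|\to\infty}|b(x,y)|=b_0+\eta_0$ with $\eta_0>0$;
\item $|b|$ takes the value $b_0$ only at the origin;
\item $b$ is smooth near the origin, and $\operatorname{Hess}b(0,0)>0$.
\end{itemize}
In particular $b\geq b_0$. We fix any gauge in which $A$ is smooth near the origin and
\begin{equation}\label{e:gauge}
A(0,0)=\partial_yA(0,0)=0.
\end{equation}
One such gauge is obtained by subtracting $A(0,y)$ from $A$. The map $\phi(x,y)=(A(x,y),y)$ is a diffeomorphism of $\RR^2$, and we write $\hat f=f\circ\phi^{-1}$ for any function $f$.

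The asymptotics of a fixed number of eigenvalues of $H^h$ were found in \cite{HM,HKI}. Helffer and Kordyukov then described all the eigenvalues in an interval whose length is of order $h$ \cite[Theorem 1.2]{HK}. Our purpose is to give a simpler proof of that result, which we now state.

We denote by $\Cb$ the space of smooth functions that are bounded together with all their derivatives. A \emph{semiclassical symbol} is a bounded family in $\Cb$ with an expansion $q\sim\sum_{j\geq0}h^jq_j$ in $\Cb$, and $q^w$ is its $h$-Weyl quantization. A point lies outside the \emph{frequency set} of a bounded family $v_h\in L^2(\RR)$ if $q^wv_h=\cO(h^\infty)$ for some symbol $q$ elliptic at that point.

\begin{thm}[Helffer--Kordyukov]\label{t:main}
One can find $h_0>0$, $\epsilon_0>0$, $\gamma_0\in(0,\eta_0)$, a function $\gamma_0(h)$ on $(0,h_0]$ with limit $\gamma_0$ at $0$, a neighborhood $\Omega$ of $\{\hat b\leq b_0+\gamma_0\}$, and a semiclassical symbol
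\[
p_{\rm eff}(y,\eta,h,z)\sim\sum_{j\geq0}p^j_{\rm eff}(y,\eta,z)h^j,\qquad z\in\mathbb C,\quad |z|<\gamma_0+\epsilon_0,
\]
with $p^0_{\rm eff}=\hat b(y,\eta)-b_0-z$ on $\Omega$, for which the following holds. Put $I_h=[0,h(b_0+\gamma_0(h)))$.

{\rm(i)} Suppose that $z(h)\in\mathbb C$ and $u_h^{qm}\in L^2(\RR)$ satisfy
\begin{equation}\label{e:qm}
|z(h)|<\gamma_0(h),\quad \|u_h^{qm}\|=1,\quad p^w_{\rm eff}(y,hD_y,h,z(h))u_h^{qm}=\cO(h^\infty).
\end{equation}
Then there is $\lambda_h\in\sigma(H^h)\cap I_h$ such that
\begin{equation}\label{e:z}
z(h)=h^{-1}(\lambda_h-hb_0)+\cO(h^\infty).
\end{equation}

{\rm(ii)} Conversely, for every family $\lambda_h\in\sigma(H^h)\cap I_h$ there are $z(h)$ and $u_h^{qm}\in C^\infty(\RR)$ satisfying \eqref{e:qm} and \eqref{e:z}, such that the frequency set of $u_h^{qm}$ is a non-empty subset of $\Omega$.
\end{thm}

\begin{rem}
Our symbol is defined on all of $\RR^2$ and has the form $p(y,\eta,h)-b_0-z$, so $\epsilon_0$ is arbitrary. Part (i) needs no hypothesis on the frequency set. The quasimodes in (ii) satisfy $u_h^{qm}=\psi^wu_h^{qm}+\cO(h^\infty)$ with $\psi\in C_c^\infty(\Omega)$. For such families, \eqref{e:qm} involves only the restriction of the symbol to $\Omega$.
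\end{rem}

We deduce Theorem~\ref{t:main} from a global statement about nearly constant fields. Given $b_0>0$ and $\delta\in(0,b_0]$, we call a smooth real potential $A$ \emph{$\delta$-admissible} if
\[
b=\partial_xA\in\Cb,\qquad \partial_yA\in\Cb,\qquad b\geq b_0,\qquad |b-b_0|+|\partial_yA|\leq\delta.
\]

\begin{thm}\label{t:model}
There is $\delta\in(0,b_0]$, depending only on $b_0$, with the following property. Let $A$ be $\delta$-admissible, and let $\cE$ be the spectral subspace of $h^{-1}H^h$ for the interval $[0,2b_0]$. Then there are a semiclassical symbol $p$ on $\RR^2$ with $p_0=\hat b$ and, for small $h$, isomorphisms $U_h:\cE\to L^2(\RR)$ such that
\[
\|U_h\|+\|U_h^{-1}\|=\cO(1),\qquad \|U_h\,h^{-1}H^h-p^wU_h\|_{\cE\to L^2(\RR)}=\cO(h^\infty).
\]
\end{thm}

The proof rests on a property of the annihilation operator
\[
Z=\partial_x+h^{-1}(hD_y+A).
\]
On a state of energy $\cO(h)$, each of the two summands has size $h^{-1/2}$. On $\cE$, however, their sum is $\cO(1)$, and so are all its powers. Now
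\[
hD_y+A=hZ-h\partial_x,
\]
and after integration in $x$ the last term can be integrated by parts. Under the integral sign we may therefore replace $A$ by $-hD_y$, and $b=\hat b(A,y)$ by $\hat b(-hD_y,y)$. The error is $h$ times another integral of the same kind, so the procedure can be repeated. To leading order, $U_h$ is just this integration followed by a Fourier transform.

The earlier proofs first separate the cyclotron variables from the slow ones. In \cite{HK} this is done by metaplectic transformations and a dilation. One then needs operator-valued symbols expanded in powers of $h^{1/2}$, a Grushin problem, maximal hypoelliptic estimates for the remainders, and a parity argument to remove the half-integer powers. Raymond and V\~u Ng\d{o}c \cite{RV} use Fourier integral operators and a Birkhoff normal form (see also \cite{Iv}). Their result is stronger than Theorem~\ref{t:main}, as it allows any $\gamma_0<\eta_0$. Morin, Raymond and V\~u Ng\d{o}c \cite{MRV} developed the Grushin approach further, and Benedetto, Fermanian Kammerer, Raymond and Vacelet \cite{BFRV} simplified it by means of superadiabatic projectors, which make the effective operator independent of $z$. Both papers still use operator-valued symbols and powers of $h^{1/2}$. For the lowest eigenvalues there is also an approach through Bergman kernels and Toeplitz operators \cite{Ko}. None of these tools is needed below. The operator $H^h$ remains a differential operator throughout, and all expansions are in integer powers of $h$ from the start.

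Several ingredients are borrowed. The coordinates $\phi$ and the idea of modifying $A$ away from the well come from \cite{HK}. The factorization by $Z$ is classical \cite{AC}, and commutation relations for creation and annihilation operators in a variable field are exploited in \cite{RT}. The proof of Proposition~\ref{p:Z} is the usual estimate for a Sylvester equation with separated spectra \cite{DK}. For a constant field, our integration restricted to $\ker Z$ is a known inversion formula for the Segal--Bargmann transform (see \cite{Ha}). Finding an equation for an integral by discarding total derivatives is the principle of creative telescoping \cite{AZ}. What appears to be new is the use of this integration, together with the bounds on $Z^k$, to reduce a variable field to all orders.

Section~\ref{s:prelim} reduces the problem to admissible potentials, and Section~\ref{s:estimates} bounds the powers of $Z$. In Section~\ref{s:integration} we show that integration maps $\cE$ isomorphically onto $L^2(\RR)$. Theorems~\ref{t:model} and~\ref{t:main} are proved in Sections~\ref{s:moments} and~\ref{s:quasimodes}. The subprincipal symbol is computed in Section~\ref{s:remarks}.

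\section{Preliminaries on the magnetic Schr\"odinger operator}\label{s:prelim}

From now on $h\in(0,1]$ and $L=h^{-1}H^h$. For $A\in C^1$, this operator is essentially self-adjoint on $C_c^\infty(\RR^2)$ \cite[Theorem 1.2.2]{FH}. Its form domain $\cQ$ is the completion of $C_c^\infty(\RR^2)$ for the norm
\[
\|u\|_\cQ^2=h\|\partial_xu\|^2+h^{-1}\|(hD_y+A)u\|^2.
\]
The formal adjoint of $Z$ is $Z^*=Z-2\partial_x$. Since $[\partial_x,hD_y+A]=b$, we have
\begin{equation}\label{e:factor}
L=hZ^*Z+b=hZZ^*-b,\qquad \|u\|_\cQ^2=h\|Zu\|^2+\langle bu,u\rangle.
\end{equation}
In particular $L\geq b_0$. We write $B_r$ for the open disc of radius $r$ centered at the origin.

\begin{lemma}\label{l:modify}
Let $A$ be as in Theorem~\ref{t:main} and let $\delta\in(0,b_0]$. There are $r>0$, $\gamma_0\in(0,\eta_0)$ and a $\delta$-admissible potential $\tilde A$, with field $\tilde b$, such that
\[
\tilde A=A\ \text{ on }B_{2r},\qquad \min(b,\tilde b)\geq b_0+3\gamma_0\ \text{ outside }B_r.
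\]
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(B_3;[0,1])$ equal to $1$ on $B_2$. For small $r$ put $\chi_r=\chi(\cdot/r)$ and
\[
\tilde b=\chi_rb+(1-\chi_r)(b_0+r),\qquad \tilde A(x,y)=(\chi_rA)(0,y)+\int_0^x\tilde b(t,y)\,dt.
\]
Then $\tilde A=A$ on $B_{2r}$, the first derivatives of $\tilde A$ are in $\Cb$, and $0\leq\tilde b-b_0\leq Cr$. The function $\partial_y\tilde b$ is supported in $B_{3r}$ and bounded uniformly in $r$, and $A(0,y)=\cO(y^2)$ by \eqref{e:gauge}. Hence $|\partial_y\tilde A|\leq Cr$, and $\tilde A$ is $\delta$-admissible for small $r$. Fix such an $r$, and let $3\gamma_0$ be the smaller of $r$ and $\inf_{\RR^2\setminus B_r}(b-b_0)\in(0,\eta_0]$.
\end{proof}

Let $\tilde L$ be the operator $L$ associated with $\tilde A$.

\begin{lemma}\label{l:compare}
Let $E_h\in\mathbb C$ satisfy $\operatorname{Re}E_h\leq b_0+2\gamma_0$. Then the distance from $E_h$ to $\sigma(L)$ is $\cO(h^\infty)$ if and only if its distance to $\sigma(\tilde L)$ is $\cO(h^\infty)$.
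\end{lemma}

\begin{proof}
The argument is symmetric in $L$ and $\tilde L$. Suppose that $\|u_h\|=1$ and $(L-E_h)u_h=\cO(h^\infty)$. Let $\theta\in\Cb$ be real and vanish on $B_r$. Integration by parts gives the localization formula
\[
\|\theta u_h\|_\cQ^2=\operatorname{Re}\langle Lu_h,\theta^2u_h\rangle+h\sum_{j=1}^2\|(\partial_j\theta)u_h\|^2.
\]
The first term on the right is at most $(b_0+2\gamma_0)\|\theta u_h\|^2+\cO(h^\infty)$, whereas $\|\theta u_h\|_\cQ^2\geq(b_0+3\gamma_0)\|\theta u_h\|^2$ by \eqref{e:factor}. Therefore
\[
\|\theta u_h\|_\cQ^2\leq Ch\sum_j\|(\partial_j\theta)u_h\|^2+\cO(h^\infty).
\]
The functions $\partial_j\theta$ satisfy the same hypotheses as $\theta$. By induction on the power of $h$, we get $\|\theta u_h\|_\cQ=\cO(h^\infty)$ for every such $\theta$.

Take a real $\chi\in C_c^\infty(B_{2r})$ equal to $1$ on $B_r$. Then $\|\chi u_h\|\to1$. With $X_1=h\partial_x$ and $X_2=h\partial_y+iA$, we have
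\[
(\tilde L-E_h)\chi u_h=\chi(L-E_h)u_h-2\sum_jX_j\bigl((\partial_j\chi)u_h\bigr)+h(\Delta\chi)u_h=\cO(h^\infty).
\]
The spectral theorem gives the conclusion.
\end{proof}

In Sections~\ref{s:estimates}--\ref{s:moments}, the potential $A$ is $\delta$-admissible and $\cE$ is as in Theorem~\ref{t:model}.

\section{Estimates for low-energy states}\label{s:estimates}

Put $\partial=\partial_x-i\partial_y$, so that $[Z,f]=\partial f$ for a function $f$. By \eqref{e:factor},
\[
ZL=hZZ^*Z+Zb=(L+2b)Z+\partial b.
\]
Induction on $k$ gives functions $c_{kj}\in\Cb$, independent of $h$, such that
\begin{equation}\label{e:comm}
Z^kL=(L+2kb)Z^k+\sum_{j<k}c_{kj}Z^j.
\end{equation}

\begin{prop}\label{p:Z}
For each $k\geq0$, the operator $Z^k$ maps $\cE$ into $\cQ$, and there is $C_k$, independent of $h$, such that
\[
\|Z^ku\|_\cQ\leq C_k\|u\|,\qquad u\in\cE.
\]
\end{prop}

\begin{proof}
For $k=0$ take $C_0=\sqrt{2b_0}$. Let $k\geq1$, and assume the result for all smaller indices. The norm $n$ of $Z^k:\cE\to L^2$ is finite, since $n\leq h^{-1/2}C_{k-1}$ by \eqref{e:factor}. Let $u\in\cE$ with $\|u\|\leq1$. Then $Lu\in\cE$ and $\|Lu\|\leq2b_0$, so \eqref{e:comm}, read in the sense of distributions, gives
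\[
\|(L+2kb)Z^ku\|\leq2b_0n+C,
\]
with $C$ independent of $h$. By essential self-adjointness, $Z^ku$ lies in the domain of $L$. As $L+2kb\geq3b_0$, the left side is at least $3b_0\|Z^ku\|$. Taking the supremum over $u$, we find $3b_0n\leq2b_0n+C$, that is, $n\leq C/b_0$. Finally,
\[
\|Z^ku\|_\cQ^2\leq\langle(L+2kb)Z^ku,Z^ku\rangle\leq(2b_0n+C)n.\qedhere
\]
\end{proof}

\section{Towards a one-dimensional problem}\label{s:integration}

In this section the constants $C$, and those implied by $\asymp$, depend only on $b_0$.

\subsection{Change of variables}
We pass to the coordinates $(s,y)=\phi(x,y)$, and keep them until the end of Section~\ref{s:moments}. This change preserves $\Cb$, and the norms of $L^2(dx\,dy)$ and $L^2(ds\,dy)$ are equivalent. In the new coordinates, put
\[
\Lambda=s+hD_y,\qquad \beta=\hat b-i\,\widehat{\partial_yA},\qquad\text{so that }\ |\beta-b_0|\leq\delta.
\]
The operators $\partial_x$ and $hD_y+A$ become $\hat b\,\partial_s$ and $\Lambda-ih\,\widehat{\partial_yA}\,\partial_s$. Hence
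\begin{equation}\label{e:ZL}
Z=\beta\partial_s+h^{-1}\Lambda,\qquad L=\hat b+h(Z-2\hat b\,\partial_s)Z,
\end{equation}
and
\begin{equation}\label{e:norm}
\|u\|_\cQ\asymp\|u\|+h^{1/2}\|\partial_su\|+h^{-1/2}\|\Lambda u\|.
\end{equation}
In particular $\mathcal S(\RR^2)$ is a dense subspace of $\cQ$. We shall compare $Z$ with the operator $Z_0=b_0\partial_s+h^{-1}\Lambda$ of the constant field, using
\begin{equation}\label{e:pert}
h^{1/2}\|(Z-Z_0)u\|\leq C\delta\|u\|_\cQ.
\end{equation}

\subsection{The integration operator}
For $u\in\mathcal S(\RR^2)$, define
\[
Ru(y)=h^{-1/4}\int_\RR u(s,y)\,ds.
\]

\begin{lemma}\label{l:R}
The operator $R$ extends to $\cQ$, with $\|Ru\|_{L^2(\RR)}\leq C\|u\|_\cQ$. Moreover:
\begin{itemize}
\item[(a)] if $u$ and $\partial_su$ belong to $\cQ$, then $R\partial_su=0$;
\item[(b)] $\|u\|\leq C(h^{1/2}\|Z_0u\|+\|Ru\|)$ for all $u\in\cQ$;
\item[(c)] for each $v\in L^2(\RR)$ there is $w\in\cQ$ with $Rw=v$, $Z_0w=0$ and $\|w\|_\cQ\leq C\|v\|$.
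\end{itemize}
\end{lemma}

\begin{proof}
Let $\cF_h$ be the unitary $h$-Fourier transform in $y$, and put
\[
\check u(t,\eta)=h^{1/4}(\cF_hu)(h^{1/2}t-\eta,\eta).
\]
The map $u\mapsto\check u$ is unitary from $L^2(ds\,dy)$ to $L^2(dt\,d\eta)$ and preserves $\mathcal S(\RR^2)$. It turns $h^{1/2}\partial_s$, $h^{-1/2}\Lambda$ and $h^{1/2}Z_0$ into $\partial_t$, $t$ and $\ell=b_0\partial_t+t$. By \eqref{e:norm}, it identifies $\cQ$ with $L^2(\RR_\eta;V)$, where $V=\{f: f,\,f',\,tf\in L^2(\RR_t)\}$. Also,
\[
(\cF_hRu)(\eta)=\int\check u(t,\eta)\,dt.
\]
Thus $h$ has disappeared, $\eta$ is a parameter, and it suffices to consider functions $f\in V$.

The bound on $R$ follows from $\|f\|_{L^1}\leq C(\|f\|+\|tf\|)$. Part (a) holds because $\int f'=0$ when $f$ and $f'$ are integrable. The Gaussian $G(t)=(2\pi b_0)^{-1/2}e^{-t^2/2b_0}$ satisfies $\ell G=0$ and $\int G=1$, so for (c) we take $\check w=G(t)(\cF_hv)(\eta)$.

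For (b), write $f=cG+f_1$ with $f_1\perp G$. The harmonic oscillator $\ell^*\ell=b_0^2D_t^2+t^2-b_0$ has kernel $\mathbb CG$, and its next eigenvalue is $2b_0$. Hence $2b_0\|f_1\|^2\leq\|\ell f\|^2$ and $\|tf_1\|^2\leq\|\ell f\|^2+b_0\|f_1\|^2$. It follows that
\[
|c|=\Bigl|\int f-\int f_1\Bigr|\leq\Bigl|\int f\Bigr|+C\|\ell f\|,
\]
and so $\|f\|\leq C(\|\ell f\|+|\int f|)$.
\end{proof}

\begin{prop}\label{p:iso}
If $\delta$ is small enough in terms of $b_0$, then $R:\cE\to L^2(\RR)$ is an isomorphism for small $h$, and both $R$ and its inverse are bounded uniformly in $h$.
\end{prop}

\begin{proof}
Let $u\in\cE$. Then $\|u\|_\cQ\leq\sqrt{2b_0}\|u\|$, so $\|Ru\|\leq C\|u\|$. Lemma~\ref{l:R}(b), \eqref{e:pert} and Proposition~\ref{p:Z} give
\[
\|u\|\leq C(C_1h^{1/2}+\delta)\|u\|+C\|Ru\|.
\]
For small $\delta$ and $h$, the first term on the right can be absorbed. Thus $R$ is uniformly bounded below on $\cE$, and $R\cE$ is closed.

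Suppose that $v$ is orthogonal to $R\cE$. Take $w$ as in Lemma~\ref{l:R}(c), and let $\Pi$ be the orthogonal projection onto $\cE$. We have $L-b_0\geq0$, and $L-b_0\geq L/2$ on $\cE^\perp$. By \eqref{e:factor} and \eqref{e:pert},
\[
\tfrac12\|w-\Pi w\|_\cQ^2\leq\|w\|_\cQ^2-b_0\|w\|^2=h\|Zw\|^2+\langle(b-b_0)w,w\rangle\leq C\delta\|v\|^2.
\]
Consequently $\|v\|\leq\|v-R\Pi w\|=\|R(w-\Pi w)\|\leq C\delta^{1/2}\|v\|$. For small $\delta$ this forces $v=0$.
\end{proof}

This proposition fixes the number $\delta$ of Theorem~\ref{t:model}.

\section{The method of moments}\label{s:moments}

\subsection{Classes of operators}
Let $\Psi$ be the set of operators $q^w=q^w(s,y,hD_y,h)$, where $q$ is a semiclassical symbol on $\RR^3_{s,y,\eta}$ and $s$ acts as a parameter. We use the basic facts of the Weyl calculus \cite[Chapter 4]{Zw}: these operators act on $\mathcal S$ and $\mathcal S'$, they are uniformly bounded on $L^2$, they form an algebra, and $f^wq^w-(fq)^w\in h\Psi$. We also have
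\begin{equation}\label{e:weyl}
\begin{gathered}
{}[\partial_s,q^w]=(\partial_sq)^w,\qquad[\Lambda,q^w]=-ih(\partial_yq)^w,\\
((s+\eta)q)^w=q^w\Lambda-\tfrac{ih}2(\partial_yq)^w.
\end{gathered}
\end{equation}
By \eqref{e:norm} and the two commutator formulas, every element of $\Psi$ is uniformly bounded on $\cQ$. If $q$ does not depend on $s$, then $q^w$ also acts on $L^2(\RR)$, and $Rq^w=q^wR$.

Let $\cM$ be the space of finite sums of the families of operators
\[
RQZ^k:\cE\to L^2(\RR),\qquad Q\in\Psi,\quad k\geq0.
\]
By Proposition~\ref{p:Z} and Lemma~\ref{l:R}, \emph{every element of $\cM$ is bounded uniformly in $h$}. This fact will control all the remainders. We write $F\equiv F'$ when $F-F'\in h\cM$. Both $\cM$ and the relation $\equiv$ are preserved under left multiplication by $q^w$ if $q$ does not depend on $s$. We call the operators $M_k=RZ^k\in\cM$ the \emph{moments}.

\subsection{Integration by parts}
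For $q\in\Cb(\RR^3)$, put $q^\flat(y,\eta)=q(-\eta,y,\eta)$. Let
\[
e_0(y,\eta)=\hat b^\flat(y,\eta)=\hat b(-\eta,y),\qquad P_0=e_0^w.
\]

\begin{lemma}\label{l:parts}
For $q\in\Cb(\RR^3)$ and $k\geq0$, we have
\begin{align}
Rq^wZ^k&\equiv(q^\flat)^wM_k,\label{e:rule1}\\
M_kL&\equiv(2k+1)P_0M_k+\sum_{j<k}(\hat c_{kj}^{\,\flat})^wM_j.\label{e:rule2}
\end{align}
\end{lemma}

\begin{proof}
Taylor's formula gives $q=q^\flat+(s+\eta)g$, where
\[
g(s,y,\eta)=\int_0^1(\partial_sq)(\tau s-(1-\tau)\eta,y,\eta)\,d\tau\in\Cb(\RR^3).
\]
We quantize this identity by \eqref{e:weyl} and substitute $\Lambda=h(Z-\beta\partial_s)$ from \eqref{e:ZL}. Moving $\partial_s$ to the left, we obtain
\begin{equation}\label{e:q}
q^w=(q^\flat)^w+h\bigl(g^wZ+[\partial_s,g^w\beta]-\tfrac i2(\partial_yg)^w\bigr)-h\,\partial_s\circ g^w\beta,
\end{equation}
where $[\partial_s,g^w\beta]\in\Psi$. In the same way, the second formula in \eqref{e:ZL} reads
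\begin{equation}\label{e:L}
L=\hat b+h\bigl(Z^2+2(\partial_s\hat b)Z\bigr)-2h\,\partial_s\circ\hat bZ.
\end{equation}
Apply both identities to $Z^ku$, with $u\in\cE$. All the $Z^ju$ belong to $\cQ$, and so does $LZ^ku$, by \eqref{e:comm} and because $Lu\in\cE$. Thus, in each identity, every term other than the last belongs to $\cQ$. The last term then belongs to $\cQ$ as well, and $R$ annihilates it by Lemma~\ref{l:R}(a).

Now \eqref{e:q} gives \eqref{e:rule1}, and \eqref{e:L} gives $RLZ^k\equiv R\hat bZ^k$. Together with \eqref{e:comm} and \eqref{e:rule1}, the latter relation proves \eqref{e:rule2}.
\end{proof}

The system \eqref{e:rule2} is triangular, with the Landau levels on its diagonal. Since these levels are distinct, all the moments other than $M_0=R$ can be eliminated.

\begin{lemma}\label{l:solve}
For each $F\in\cM$ there are $T\in\cM$ and $e\in\Cb(\RR^2)$, with $e$ independent of $h$, such that
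\[
F+TL-P_0T\equiv e^wR.
\]
\end{lemma}

\begin{proof}
By \eqref{e:rule1}, we have $F\equiv\sum_{j=0}^kf_j^wM_j$ for some $k$ and some $f_j\in\Cb(\RR^2)$ independent of $h$. If $k=0$, take $T=0$. If $k\geq1$, put $q=-f_k/(2ke_0)$, which is in $\Cb(\RR^2)$ because $e_0\geq b_0$. For $T=q^wM_k$, formula \eqref{e:rule2} gives
\begin{equation}\label{e:elim}
TL-P_0T\equiv-f_k^wM_k+\sum_{j<k}(q\,\hat c_{kj}^{\,\flat})^wM_j.
\end{equation}
Adding this to $F$ removes the highest moment, and we conclude by induction on $k$.
\end{proof}

\subsection{Final step: proof of Theorem~\ref{t:model}}
We construct $T_j\in\cM$ and $e_j\in\Cb(\RR^2)$, $j\geq1$, such that the operators
\[
R_N=R+\sum_{j=1}^Nh^jT_j,\qquad P_N=\sum_{j=0}^Nh^je_j^w
\]
satisfy
\begin{equation}\label{e:induction}
R_NL-P_NR_N=h^{N+1}F_N,\qquad F_N\in\cM.
\end{equation}
For $N=0$, this is \eqref{e:rule2} with $k=0$. Given $F_N$, let $T_{N+1}$ and $e_{N+1}$ be provided by Lemma~\ref{l:solve}. Then $R_{N+1}L-P_{N+1}R_{N+1}$ equals
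\[
h^{N+1}\bigl(F_N+T_{N+1}L-P_NT_{N+1}-e_{N+1}^wR_{N+1}\bigr).
\]
Since $P_NT_{N+1}\equiv P_0T_{N+1}$ and $R_{N+1}\equiv R$, the expression in parentheses lies in $h\cM$. This completes the induction.

By Borel's lemma there is a semiclassical symbol $e\sim\sum h^je_j$. To sum the $T_j$, choose $h_j\in(0,1]$ decreasing to $0$ with $h_j\sup_h\|T_j\|\leq2^{-j}$, and put
\[
R_\infty=R+\sum_{j:\,h\leq h_j}h^jT_j.
\]
Then $\|R_\infty-R_N\|\leq h^N$ for $h\leq h_N$, so \eqref{e:induction} gives $R_\infty L-e^wR_\infty=\cO(h^\infty)$ on $\cE$. Since $R_\infty=R+\cO(h)$, Proposition~\ref{p:iso} holds for $R_\infty$ too.

Finally, put $U_h=\cF_h^{-1}R_\infty$. We have $\cF_h^{-1}e^w\cF_h=p^w$ with $p(y,\eta,h)=e(\eta,-y,h)$, and $p_0(y,\eta)=e_0(\eta,-y)=\hat b(y,\eta)$. \qed

\section{The effective operator and quasimodes}\label{s:quasimodes}

We return to the potential $A$ of Theorem~\ref{t:main} and to the coordinates $(x,y)$. Lemma~\ref{l:modify}, with the $\delta$ of Theorem~\ref{t:model}, provides $r$, $\gamma_0$ and $\tilde A$. Note that $3\gamma_0\leq\delta\leq b_0$. Let $\cE$, $U_h$ and $p$ be given by Theorem~\ref{t:model} for $\tilde A$, and set
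\[
p_{\rm eff}=p-b_0-z,\qquad\Omega=\phi(B_{2r}),\qquad K=\phi(\overline{B_r}).
\]
Then $\{\hat b\leq b_0+\gamma_0\}\subset K\subset\Omega$. Moreover $p_0=\hat b$ on $\Omega$, and $p_0\geq b_0+3\gamma_0$ outside $K$.

Let $\Sigma_h=\sigma(L)-b_0\subset[0,\infty)$. If $\Sigma_h$ does not meet $[\gamma_0,\gamma_0+h]$, put $\gamma_0(h)=\gamma_0$. Otherwise, pick $\nu_h$ in the intersection and put $\gamma_0(h)=\nu_h+e^{-1/h}$.

The Gaussian $w=\exp(-b_0(x^2+y^2+2ixy)/4h)$ satisfies $hZw=(A-b_0x)w$, and $A-b_0x=\cO(x^2+y^2)$ near the origin. Inserting a cut-off of $w$ in \eqref{e:factor}, we see that $\inf\Sigma_h=\cO(h)$. We can therefore choose $h_0$ so that $\gamma_0(h)\leq2\gamma_0$ and $\sigma(H^h)\cap I_h\neq\emptyset$ for $h\leq h_0$. It is then enough to construct the families in (i) and (ii) for $h$ near $0$.

\subsection{The direct statement}
Assume \eqref{e:qm}, and put $E_h=b_0+z(h)$. By Theorem~\ref{t:model}, the functions $u_h=U_h^{-1}u_h^{qm}$ satisfy
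\[
\|u_h\|\asymp1,\qquad(\tilde L-E_h)u_h=\cO(h^\infty).
\]
The spectral theorem and Lemma~\ref{l:compare} give $\mu_h\in\Sigma_h$ with $\mu_h-z(h)=\cO(h^\infty)$.

If $\mu_h<\gamma_0(h)$, we take $\lambda_h=h(b_0+\mu_h)$. For the other values of $h$ we have $\operatorname{Re}z(h)<\gamma_0(h)\leq\mu_h$, so $\mu_h-\gamma_0(h)=\cO(h^\infty)$. When $h$ is small, this excludes the first case in the definition of $\gamma_0(h)$. Hence $\nu_h$ is defined and $\nu_h-z(h)=\cO(h^\infty)$, and we take $\lambda_h=h(b_0+\nu_h)$. This proves (i).

\subsection{The converse statement}
We use the standard elliptic estimate (see \cite[Chapters 4 and 8]{Zw}). If $v_h$ is bounded in $L^2$, $q$ is bounded in $\Cb$, $\theta\in\Cb$ and $|q|\geq c>0$ on $\operatorname{supp}\theta$, then
\begin{equation}\label{e:elliptic}
q^wv_h=\cO(h^\infty)\quad\Longrightarrow\quad\theta^wv_h=\cO(h^\infty).
\end{equation}

Let $\lambda_h\in\sigma(H^h)\cap I_h$. Put $E_h=\lambda_h/h$ and $z(h)=E_h-b_0\in[0,\gamma_0(h))$. By Lemma~\ref{l:compare}, the distance from $E_h$ to $\sigma(\tilde L)$ is $\cO(h^\infty)$. As $E_h\leq b_0+2\gamma_0<2b_0$, the spectral theorem gives unit vectors $u_h\in\cE$ with $(\tilde L-E_h)u_h=\cO(h^\infty)$. By Theorem~\ref{t:model}, the functions $v_h=U_hu_h$ satisfy
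\[
\|v_h\|\asymp1,\qquad(p^w-E_h)v_h=\cO(h^\infty).
\]
Outside $K$ we have $|p-E_h|\geq\gamma_0/2$ for small $h$. By \eqref{e:elliptic}, the frequency set of $v_h$ lies in $K$, and $v_h=\psi^wv_h+\cO(h^\infty)$ for any $\psi\in C_c^\infty(\Omega)$ equal to $1$ near $K$. If the frequency set were empty, \eqref{e:elliptic} and a finite partition of unity on $\operatorname{supp}\psi$ would give $\psi^wv_h=\cO(h^\infty)$, contradicting $\|v_h\|\asymp1$. Thus
\[
u_h^{qm}=\psi^wv_h/\|\psi^wv_h\|\in\mathcal S(\RR)
\]
has all the properties required in (ii). Theorem~\ref{t:main} is proved. \qed

\section{Concluding remarks}\label{s:remarks}

The subprincipal symbol is not computed in \cite{HK} (see Section 7 there). In our construction it comes from one application of Lemma~\ref{l:solve}. To shorten the formulas, we write $fM_k$ for $(\hat f^\flat)^wM_k$ when $f$ is a function of $(x,y)$.

For $q=\hat b$, the function $g$ in \eqref{e:q} satisfies
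\[
g^\flat=(\partial_s\hat b)^\flat,\qquad(\partial_sg)^\flat=\tfrac12(\partial_s^2\hat b)^\flat,\qquad(\partial_yg)^\flat=(\partial_y\partial_s\hat b)^\flat.
\]
In the coordinates $(x,y)$, the functions $\partial_s\hat b$ and $\partial_s\beta$ become $b_x/b$ and $\partial b/b$, and the vector field $\beta\partial_s-i\partial_y$ becomes $\partial$. So \eqref{e:q} and \eqref{e:L} give
\[
F_0\equiv M_2+\frac{3b_x}{b}M_1+\Bigl(\frac12\,\partial\Bigl(\frac{b_x}b\Bigr)+\frac{b_x\,\partial b}{b^2}\Bigr)M_0.
\]
In \eqref{e:comm} we have $c_{10}=\partial b$, $c_{21}=4\,\partial b$ and $c_{20}=\partial^2b$. The elimination \eqref{e:elim} therefore replaces $M_2$ by $-\frac{\partial b}{b}M_1-\frac{\partial^2b}{4b}M_0$, and then $M_1$ by $-\frac{\partial b}{2b}M_0$. Using $2b_x-\partial b=\overline{\partial b}$, we arrive at
\[
p^1_{\rm eff}=\Bigl(\frac{\Delta b}{4b}-\frac{|\nabla b|^2}{2b^2}\Bigr)\circ\phi^{-1}\qquad\text{on }\Omega.
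\]
This agrees with the guiding center Hamiltonian obtained formally by Maraner \cite{Ma}, taken without spin and in the lowest Landau level.

The non-degeneracy of the minimum of $b$ played no role in the proof. The smallness of $\gamma_0$ comes from the choice of $\delta$ in Proposition~\ref{p:iso}. As in Theorem~\ref{t:main}, we make no assertion about higher energies or about the reality of the full symbol. For a self-adjoint normal form that includes the higher Landau levels, see \cite{RV}.

\end{document}
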